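\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\fa{{\mathfrak a}}
\def\ff{{\mathfrak f}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\ov{\overline}
\def\ot{\otimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
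\DeclareMathOperator{\Pic}{Pic}

\title{Poisson degeneracy schemes and rank two bundles on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gualtieri and Pym conjectured that the degeneracy loci of the Feigin-Odesskii Poisson structure $q_{n,1}$ on $\PP^{n-1}$, for odd $n$, are reduced, so that they agree as schemes with the secant varieties of an elliptic normal curve. We prove that this holds only for $n=3$ and $n=5$. For $n\ge 7$, every one of these loci except the curve and the hypersurface has an embedded component. We compute the integral closures of all powers of the defining Pfaffian ideals in terms of symbolic powers of secant ideals, and we find all associated points of the integral closures of the ideals themselves. The results apply to other Poisson structures governed by rank two bundles on an elliptic curve, including those on the moduli spaces of stable rank two bundles on $\PP^2$.
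\end{abstract}

\section{Introduction}

A Poisson structure $\pi$ on a smooth variety determines a chain of closed subschemes $D_{2k}(\pi)$, the degeneracy loci. By definition, $D_{2k}(\pi)$ is the zero scheme of $\pi^{k+1}$, and its points are those where $\pi$ has rank at most $2k$. Much of the interest in these loci is due to Bondal's conjecture \cite{Bon93}, which predicts that on a Fano manifold of dimension greater than $2k$ the locus $D_{2k}(\pi)$ has a component of dimension at least $2k+1$ (see \cite{Pol97}, \cite{GP13}, \cite{DPPT}). That conjecture concerns only the underlying sets. The subject of this paper is the scheme structure.

The standard example in which Bondal's bound is attained for every $k$ is the Feigin-Odesskii bracket $q_{n,1}$ on $\PP^{n-1}$, with $n$ odd, associated with an elliptic normal curve $C\subset\PP^{n-1}$. It follows from the description of its rank in terms of vector bundles on $C$ (see \cite{FO98}, \cite{Pol98}, and \cite{CKS} for the symplectic leaves) that $D_{2k}$ is supported on the variety $\Sigma_k$ swept out by the secant $k$-planes of $C$. Gualtieri and Pym studied this example in connection with their modular residues, which are multiderivations defined on the schemes $D_{2k}$. They conjectured in \cite[Sec.\ 8]{GP13} that these schemes are reduced, that is, $D_{2k}=\Sigma_k$ (see also the introduction to \cite{CMY}).

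Our main result settles this conjecture. The curve $D_0$ and the hypersurface $D_{n-3}$ are reduced, but each of the loci in between has an embedded component along $\Sigma_{k-1}$ (see Theorem \ref{FO-thm}). So the conjecture is true for $n=3,5$ and false for all odd $n\ge 7$. In its place we prove the formula
\[
\ov{\cI_{D_{2k}}}=\cI_{\Sigma_k}\cap \cI_{\Sigma_{k-1}}^{(3)}\cap \cI_{\Sigma_{k-2}}^{(5)}\cap\ldots\cap \cI_{\Sigma_0}^{(2k+1)},
\]
where the bar denotes integral closure and the exponents denote symbolic powers. We prove a similar formula for all powers of $\cI_{D_{2k}}$. We also determine which terms of the displayed intersection are redundant, and we show that for the intermediate loci the bar cannot be removed.

The only property of the bracket that enters the proofs is that its cokernel is the first cohomology of the traceless endomorphisms of a complete family of rank $2$ bundles on $C$. For $q_{n,1}$ we deduce this from a \v{C}ech formula of Hua and Polishchuk \cite{HP18}. We prove our theorems for any skew-symmetric map with such a cokernel (see Theorems \ref{closure-thm} and \ref{reduced-thm}). In Section \ref{P2-sec} we apply them to the Poisson structures of Tyurin and Bottacin on moduli spaces of rank $2$ bundles on $\PP^2$, which turn out to have non-reduced degeneracy loci as soon as $c_2\ge 5$.

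Several ingredients are known. The relation between secant varieties and unstable extensions goes back to Lange-Narasimhan \cite{LN83}. Our induction, in which the most unstable stratum is blown up and the family is replaced by a less unstable one, is a local form of Bertram's construction \cite{Ber92}. Determinantal equations of secant varieties are classical (see \cite{BH04} for the elliptic case). The linear part of $q_{n,1}$ along $C$ is described by Markarian-Polishchuk \cite[Sec.\ 2]{MP}, and the degeneracy hypersurface by Pym-Schedler \cite[Sec.\ 4.3]{PS}. We claim no novelty for the reducedness of the two extreme loci. What decides the conjecture is a comparison of orders of vanishing: at a general point of $\Sigma_{k-m}$ the Pfaffians defining $D_{2k}$ vanish to order at least $2m+1$, while $\Sigma_k$, unless it is a hypersurface, has a local equation of order $m+1$.

\section{Families of rank two bundles on an elliptic curve}

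In this section we construct a local model for families of rank $2$ bundles near an unstable bundle, and we compute the cohomology of endomorphisms in this model. Poisson structures play no role until Section \ref{main-sec}.

\subsection{Notation and extensions of line bundles}

We work over $\CC$. For a closed point $s$ of a smooth variety $S$ we write $\ord_s$ for the order of vanishing at $s$ of a function or an ideal. If $Z\subset S$ is a reduced closed subscheme, then $\cI_Z^{(m)}$ denotes the ideal of functions of order at least $m$ at every point of $Z$. It is enough to impose this condition on a dense subset of $Z$. By the Zariski-Nagata theorem, this is the usual symbolic power, so for $m\ge 1$ the associated points of $\cO_S/\cI_Z^{(m)}$ are the generic points of $Z$.

We denote by $\ov{\fa}$ the integral closure of an ideal $\fa$. By the valuative criterion, $f\in\ov\fa$ if and only if $\ord\gamma^*f\ge\ord\gamma^*\fa$ for every morphism $\gamma$ from the spectrum of a discrete valuation ring. Symbolic powers and integral closures commute with smooth pull-back (for the latter see \cite[Sec.\ 19.5]{HS06}). Orders of vanishing, reducedness and associated points can also be determined on a smooth cover.

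Fix an elliptic curve $C$. For a rank $2$ bundle $V$ on $C$ we denote by $\ad V$ the bundle of traceless endomorphisms, and we set
\[
\delta(V):=\max\{2\deg M-\deg V \ |\ M\subset V \text{ a line subbundle}\}.
\]
Thus $\delta(V)\equiv\deg V \pmod 2$. By Serre duality, $h^1(\ad V)=h^0(\ad V)$. If $\delta(V)>0$, then $V$ is a direct sum of two line bundles whose degrees differ by $\delta(V)$. Together with Atiyah's classification \cite{At57} this gives
\begin{equation}\label{h1-eq}
h^1(\ad V)=\begin{cases}
\delta(V)+1 & \text{if } \delta(V)>0,\\
1 \text{ or } 3 & \text{if } \delta(V)=0,\\
0 & \text{if } \delta(V)<0,
\end{cases}
\end{equation}
where the last case occurs only in odd degree.

Let $M_1$, $M_2$ be line bundles such that $A:=M_1\ot M_2^{-1}$ has degree $d>0$. An element $x\in H^1(A^{-1})=H^0(A)^*$ defines an extension
\[
0\to M_2\to V_x\to M_1\to 0.
\]
The \emph{span} of an effective divisor $D$ is the subspace
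\[
\langle D\rangle:=\ker\bigl(H^1(A^{-1})\to H^1(A^{-1}(D))\bigr)=H^0(A(-D))^\perp .
\]
It has dimension $\deg D$ if $\deg D<d$. When $d\ge 3$, it is the cone over the linear span of $D$ for the embedding $C\subset\PP^{d-1}$ given by $A$.

\begin{lemma}\label{ext-lem} (cf.\ \cite{LN83}, \cite{Ber92})
Assume that $x\neq 0$.
\begin{enumerate}
\item[(1)] The natural map $H^1(A^{-1})\to H^1(\ad V_x)$ is surjective.
\item[(2)] One has $\delta(V_x)\le d-2$. If $m\ge 0$ and $d-2m>0$, then $\delta(V_x)\ge d-2m$ if and only if $x\in\langle D\rangle$ for an effective divisor $D$ of degree $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dual map $H^0(\ad V_x)\to \Hom(M_2,M_1)$ has as its kernel the traceless endomorphisms preserving $M_2$. Such an endomorphism acts on $M_2$ and $M_1$ by opposite scalars. These scalars are equal since $x\ne0$, so they vanish. The endomorphism then comes from $\Hom(M_1,M_2)=0$.

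(2) For $M=M_2$ we have $2\deg M-\deg V_x=-d$. Any other line subbundle $M$ maps isomorphically onto $M_1(-D)\subset M_1$ for an effective divisor $D$, and then $2\deg M-\deg V_x=d-2\deg D$. The inclusion $M_1(-D)\to M_1$ lifts to $V_x$ if and only if $x\in\langle D\rangle$, which forces $D\neq0$. It remains to note that saturating a lift can only increase its degree, and that enlarging $D$ can only enlarge $\langle D\rangle$.
\end{proof}

\subsection{Complete families and the local model}\label{model-sec}

\begin{definition}
Let $S$ be a smooth variety and let $\cV$ be a rank $2$ bundle on $S\times C$ whose determinant is, locally on $S$, the pull-back of a fixed line bundle on $C$. We call $\cV$ a \emph{complete family} if the Kodaira-Spencer map $T_sS\to H^1(\ad\cV_s)$ is surjective for every $s\in S$.
\end{definition}

Equivalently, the local classifying maps from $S$ to the stack of rank $2$ bundles with fixed determinant are smooth. For a complete family we write $\delta(s)=\delta(\cV_s)$. From now on $d$ and $e$ denote \emph{positive integers of the same parity as $\deg\cV_s$}. We set
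\[
S_e:=\{s\in S\ |\ \delta(s)\ge e\},\qquad
\cN(\cV):=R^1p_*\ad\cV,\qquad
\ff_e(\cV):=\Fitt_{e-1}\cN(\cV),
\]
where $p$ is the projection to $S$ and the closed set $S_e$ is given the reduced structure. The sheaf $\cN(\cV)$ and its Fitting ideals commute with base change. The zero set of $\ff_e(\cV)$ is the locus where $h^1(\ad\cV_s)\ge e$. By \eqref{h1-eq}, it equals $S_e$ provided $e\neq2$.

Here is our model for a neighborhood of $M_1\oplus M_2$, where $\deg M_1-\deg M_2=d$. Let $J$ be a small affine neighborhood of $0$ in $\Pic^0(C)$, and let $\cP$ be a Poincar\'e bundle on $J\times C$. Set
\[
\cM_1=M_1\ot\cP,\qquad \cM_2=M_2\ot\cP^{-1},\qquad \cA=\cM_1\ot\cM_2^{-1}.
\]
Let $B\simeq J\times\CC^d$ be the total space of the vector bundle $R^1p_*\cA^{-1}$, and let $\cW$ be the universal extension of $\cM_1$ by $\cM_2$ over $B\times C$. We denote the fiber coordinates by $x=(x_1,\ldots,x_d)$. Homogeneity of functions on $B$ will always refer to these coordinates. The point $(0,0)\in B$ will be called the origin.

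The projectivization $P=J\times\PP^{d-1}$ carries a universal nonsplit extension $\cW'$. Locally, it is the pull-back of $\cW$ under a section of $B\setminus\{x=0\}\to P$. Both $\cW$ and $\cW'$ are complete. Indeed, for $x\ne0$ this is Lemma \ref{ext-lem}(1), and at a point of the zero section the Kodaira-Spencer map is an isomorphism onto $H^1(\cO_C)\oplus H^1(\cA_j^{-1})$.

By Lemma \ref{ext-lem}(2), the locus $B_d$ is the zero section. More generally, for $e=d-2m>0$ the locus $B_e$ is the union of the spans of the effective divisors of degree $m$. It is irreducible, being the image of a vector bundle over $J\times C^{(m)}$. For $m\ge1$ its fibers over $J$ are cones over secant varieties of a nondegenerate curve. These always have the expected dimension, so $B_e$ has codimension $e$.

\begin{lemma}\label{model-lem}
Let $\cV$ be a complete family over $S$, and let $s$ be a point with $\delta(s)=d>0$. Then there is a variety with smooth morphisms to $S$ and to a model $B$ as above, on which the pull-backs of $\cV$ and $\cW$ are isomorphic, and which has a point lying over $s$ and over the origin. In particular, every $S_e$ is empty or of pure codimension $e$, and $S_e\setminus S_{e+2}$ is smooth.
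\end{lemma}

\begin{proof}
Write $\cV_s=M_1\oplus M_2$. Take the fiber product of $B$ and a neighborhood of $s$ over the stack of bundles with fixed determinant.
\end{proof}

Thus, in local questions we may assume that $S$ is smooth over $B$, that $s$ lies over the origin, and that $\cV$ is the pull-back of $\cW$. We refer to this as \emph{passing to the model}.

We will need the following functions on $B$.

\begin{lemma}\label{minor-lem}
Let $1\le r\le d/2$. After shrinking $J$, there is a function $g_r$ on $B$, homogeneous of degree $r$ and nonzero on the fiber over $0\in J$, which has order at least $r-j$ at every point lying in the span of an effective divisor of degree $j$.
\end{lemma}

\begin{proof}
Choose a line bundle $A_1$ of degree $r$ on $C$, and set $\cA_2=\cA\ot A_1^{-1}$. After trivializing $p_*\cA_2$, the pairing $(u,v)\mapsto x(uv)$ between sections of $A_1$ and of $\cA_2$ becomes an $r\times(d-r)$ matrix of functions linear in $x$. If $x\in\langle D\rangle$, then $H^0(A_1(-D))$ lies in its left kernel, so its rank is at most $j=\deg D$. Hence all $r\times r$ minors have order at least $r-j$ at such a point.

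Now let $x$, in the fiber over $0$, be a sum of evaluation functionals at $r$ general points. Since $d-r\ge r$, these points impose independent conditions on both spaces of sections, so the matrix has rank $r$ at $x$. We take for $g_r$ a minor which does not vanish at $x$.
\end{proof}

\subsection{Cohomology of endomorphisms}

\begin{prop}\label{matrix-prop}
The sheaf $\cN(\cW)$ is the cokernel of a map of vector bundles of rank $d+1$ on $B$,
\[
\Phi(x)=\begin{pmatrix} a(x)&0\\ Q(x)&b(x)\end{pmatrix}:\ p_*\cA\oplus p_*\cO\to R^1p_*\cO\oplus R^1p_*\cA^{-1},
\]
where $a(x)$ and $b(x)$ are the cup products with $-x$ and $2x$, and $Q(x)$ is homogeneous of degree $2$.

Let $C=U_+\cup U_-$ be an affine covering, and let $x\neq 0$ be represented by a \v{C}ech cocycle $\psi$. Then the map $\ov Q(x):\ker a(x)\to\coker b(x)$ induced by $Q(x)$ is given by
\begin{equation}\label{Qbar-eq}
\ov Q(x)\phi=(f_++f_-)\psi, \quad\text{where } \psi\phi=f_+-f_-,\ \ f_\pm\in\cO(U_\pm).
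\end{equation}
\end{prop}

\begin{proof}
Choose cocycles $\psi$ depending regularly on the point of $B$ and linearly on $x$. Then $\cW$ is obtained by gluing two copies of $\cM_2\oplus\cM_1$ by $g=\left(\begin{smallmatrix}1&\psi\\0&1\end{smallmatrix}\right)$. We write a traceless matrix $\left(\begin{smallmatrix}f&\chi\\ \phi&-f\end{smallmatrix}\right)$ as a section $u=(\phi,f,\chi)$ of $\cA\oplus\cO\oplus\cA^{-1}$. Then
\begin{equation}\label{Ad-eq}
gug^{-1}=(\phi,\ f+\psi\phi,\ \chi-2\psi f-\psi^2\phi),
\end{equation}
and $\cN(\cW)$ is the cokernel of the \v{C}ech differential $(u_+,u_-)\mapsto u_+-gu_-g^{-1}$.

With respect to the three summands this differential is lower triangular, and its block from the $i$-th summand to the $j$-th is homogeneous of degree $j-i$. The diagonal blocks are pulled back from the \v{C}ech complexes of $\cA$, $\cO$ and $\cA^{-1}$ over $J$. These are complexes of projective $\cO(J)$-modules with projective cohomology, so each is the direct sum of its cohomology and a contractible complex. The component of the full differential between the contractible summands is triangular with invertible diagonal blocks, so it is invertible. Cancelling it by Gaussian elimination, we are left with a triangular matrix between the cohomology modules. It has the same homogeneity and zero diagonal blocks, and its subdiagonal blocks are induced by the terms of \eqref{Ad-eq} linear in $\psi$. This is $\Phi(x)$.

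The elimination is a filtered homotopy equivalence. Hence $\ov Q(x)$ is the second differential in the spectral sequence of the filtered \v{C}ech complex at $x$. To compute it on $\phi$, take $u_\pm=(\phi,f_\pm,0)$. By \eqref{Ad-eq},
\[
u_+-gu_-g^{-1}=(0,\ 0,\ 2\psi f_-+\psi^2\phi)=(0,\ 0,\ (f_++f_-)\psi).\qedhere
\]
\end{proof}

Let $B'\to B$ be the blow-up of the zero section. The projection $B'\to P$ is a line bundle, and its zero section is the exceptional divisor.

\begin{prop}\label{blowup-prop}
Let $e\le d$, and let $t$ be a local equation of the exceptional divisor in $B'$. Then
\[
\ff_e(\cW)\cdot\cO_{B'}=t^{2(d-e+1)}\,\ff_e(\cW')\cdot\cO_{B'}.
\]
\end{prop}

\begin{proof}
Locally on $B'$ we have $x=ty$, where the vector $y$ vanishes nowhere. The pull-backs of $\cN(\cW)$ and $\cN(\cW')$ are presented by $\Phi(ty)$ and $\Phi(y)$, respectively. The column $b(y)$ vanishes nowhere, and by Serre duality the same is true of the row $a(y)$. So we can choose local bases in which both are the first coordinate vector. Then $\ov Q=\ov Q(y)$ is the matrix of size $d-1$ obtained from $Q(y)$ by deleting the first row and the first column. Using $a$ and $b$ to clear that column and that row, we get equivalences of matrices
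\begin{equation}\label{diag-eq}
\Phi(y)\sim (1)\oplus(1)\oplus\ov Q,\qquad \Phi(ty)\sim (t)\oplus (t)\oplus t^2\ov Q.
\end{equation}
Let $I_j$ denote the ideal of $j\times j$ minors, and take $j=d-e+2\ge2$. Then $\ff_e(\cW')\cO_{B'}=I_{j-2}(\ov Q)$, while
\[
\ff_e(\cW)\cO_{B'}=I_j(\Phi(ty))=t^{2j-2}I_{j-2}(\ov Q)+t^{2j-1}I_{j-1}(\ov Q)+t^{2j}I_j(\ov Q).
\]
The last two summands are contained in the first.
\end{proof}

\begin{corollary}\label{order-cor}
For any complete family and any $e\ne2$ one has
\[
\ord_s\ff_e(\cV)=2\max(0,\delta(s)-e+1).
\]
\end{corollary}

\begin{proof}
If $\delta(s)<e$, then $s$ is not a zero of $\ff_e(\cV)$. Otherwise we pass to the model, with $d=\delta(s)$. Proposition \ref{blowup-prop} shows that $\ff_e(\cW)\subset(x_1,\ldots,x_d)^{2(d-e+1)}$. For the opposite inequality, choose a vector $y\notin B_e$ in the fiber over $0\in J$. The ideal $\ff_e(\cW')$ is trivial at the corresponding point of $P$. So, by the same proposition, the restriction of $\ff_e(\cW)$ to the line $\CC y$ has order exactly $2(d-e+1)$ at the origin.
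\end{proof}

\section{Pfaffian ideals and degeneracy schemes}\label{main-sec}

This section contains the general theorems. First we compute the integral closures of the Pfaffian ideals (Theorem \ref{closure-thm}). Then we compare them with the ideals of the reduced loci and locate the embedded components (Theorem \ref{reduced-thm}).

\subsection{Integral closures}

\begin{definition}
A \emph{skew presentation} for a complete family $\cV$ over $S$ is a skew-symmetric map of vector bundles $\pi:\cF^\vee\to\cF$ on $S$ whose cokernel is locally isomorphic to $\cN(\cV)$. We denote by $\fp_e\subset\cO_S$ the ideal generated by the Pfaffians of $\pi$ of size $\rk\cF-e+1$ (the unit ideal if this number is not positive). We denote by $Z_e\subset S$ the corresponding subscheme.
\end{definition}

The number $\rk\cF-e+1$ is even, by \eqref{h1-eq} and because $\pi$ has even rank at each point. The scheme $Z_e$ is the locus where $\pi$ has corank at least $e+1$. If $\cF=T_S$ and $\pi$ is a Poisson structure, then
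\[
Z_e=D_{\dim S-e-1}(\pi).
\]
We allow an arbitrary $\cF$ so that skew presentations can be pulled back under smooth morphisms. Throughout this section we fix a skew presentation and \emph{assume that $e\ne 2$}.

Over a discrete valuation ring with uniformizer $z$, a skew-symmetric matrix is congruent to a direct sum of a zero matrix and of blocks $\left(\begin{smallmatrix}0&z^{a_i}\\-z^{a_i}&0\end{smallmatrix}\right)$, with $a_1\le a_2\le\ldots$. Its Pfaffians of size $2j$ generate an ideal of order $a_1+\ldots+a_j$, and its minors of size $2j$ generate an ideal of twice that order. Therefore, for every morphism $\gamma$ to $S$ from the spectrum of a discrete valuation ring,
\begin{equation}\label{pf-minor-eq}
\ord\gamma^*\ff_e(\cV)=2\ord\gamma^*\fp_e .
\end{equation}

\begin{theorem}\label{closure-thm}
For every $s\in S$ one has $\ord_s\fp_e=\max(0,\delta(s)-e+1)$. For every $c\ge1$,
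\begin{equation}\label{closure-eq}
\ov{\fp_e^{\,c}}=\bigcap_{m\ge0}\cI_{S_{e+2m}}^{(c(2m+1))}.
\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Corollary \ref{order-cor} and from \eqref{pf-minor-eq} applied to the valuation $\ord_s$.

The right-hand side of \eqref{closure-eq} consists of the local functions $f$ such that
\begin{equation}\label{order-cond}
\ord_{s}f\ge c(\delta(s)-e+1)\quad\text{for all $s$ in the domain of $f$}.
\end{equation}
By the first assertion and the valuative criterion, it contains the left-hand side. In view of \eqref{pf-minor-eq}, the opposite inclusion is a consequence of the following statement, which does not involve $\pi$.

\emph{For any complete family $\cV$, if $f$ satisfies \eqref{order-cond} near a point $s_0$, then $f^2$ is integral over $\ff_e(\cV)^c$ at $s_0$.}

We prove this by induction on $d=\delta(s_0)$. If $d<e$, then $\ff_e(\cV)$ is the unit ideal at $s_0$. Let $d\ge e$ and pass to the model. Then $S_d$ is smooth, and
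\[
\sigma:S'=S\times_BB'\to S
\]
is its blow-up. The morphism $S'\to P$ is smooth. So the pull-back $\cV'$ of $\cW'$ is a complete family over $S'$, and by Lemma \ref{ext-lem} all its members have $\delta\le d-2$. We write $S'_{d'}$ for the loci defined by $\cV'$.

By \eqref{order-cond} at the points of $S_d$, locally on $S'$ we can write
\[
\sigma^*f=t^{c(d-e+1)}f'
\]
with $f'$ regular. Away from $\{t=0\}$ the map $\sigma$ is an open embedding, and the families $\cV'$ and $\sigma^*\cV$ have isomorphic members. Hence $f'$ satisfies \eqref{order-cond} for $\cV'$ on $\{t\ne0\}$. Now $S'_{d'}\cap\{t\ne0\}$ is dense in $S'_{d'}$ for every $d'$. Indeed, the corresponding locus in $B'$ is a union of fibers of the line bundle $B'\to P$, and $S'\to B'$ is smooth. Thus $f'$ satisfies \eqref{order-cond} for $\cV'$ everywhere.

By the induction hypothesis, $f'^2$ is integral over $\ff_e(\cV')^c$. By Proposition \ref{blowup-prop}, it follows that $\sigma^*f^2$ is integral over $\ff_e(\cV)^c\cO_{S'}$. Finally, a morphism from the spectrum of a discrete valuation ring to $S$ either lifts to $S'$ or factors through $S_d$, where $f$ vanishes. So the valuative criterion shows that $f^2$ is integral over $\ff_e(\cV)^c$.
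\end{proof}

\subsection{Embedded components}

\begin{theorem}\label{reduced-thm}
The scheme $Z_e$ is supported on $S_e$ and is smooth outside $S_{e+2}$.
\begin{enumerate}
\item[(1)] If $e=1$, then $Z_e$ is reduced.
\item[(2)] If $e\ge3$, then $Z_e$ is non-reduced at every point of $S_{e+2}$, and every irreducible component of $S_{e+2}$ is an embedded component of $Z_e$.
\end{enumerate}
\end{theorem}

\begin{proof}
The support is given by Theorem \ref{closure-thm}. Let $s\in S_e\setminus S_{e+2}$. Near $s$ the variety $S_e$ is smooth and $\ov{\fp_e}=\cI_{S_e}$. Suppose that the differentials of the elements of $\fp_e$ did not span the conormal space of $S_e$ at $s$. Then there would be an arc through $s$ on which $\cI_{S_e}$ has order $1$ and $\fp_e$ has order at least $2$, contrary to the valuative criterion. So they span, and $\fp_e=\cI_{S_e}$ at $s$ by Nakayama's lemma.

(1) The ideal $\fp_1$ is locally principal. The divisor $Z_1$ is reduced outside $S_3$, which has codimension $3$ in $S$. Hence it is reduced.

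(2) Let $\delta(s)=d=e+2m$ with $m\ge1$, and pass to the model. Since $e\ge 3$, we have $m+1\le d/2$, so Lemma \ref{minor-lem} provides a function $g_{m+1}$. It vanishes on the spans of the divisors of degree $m$, that is, on $B_e$, and it has order exactly $m+1$ at the origin. But
\[
\ord_s\fp_e=2m+1>m+1.
\]
Thus $g_{m+1}$ gives a nonzero nilpotent element of $\cO_{Z_e,s}$.

We have shown that the nilradical of $\cO_{Z_e}$ has support exactly $S_{e+2}$. So the generic points of $S_{e+2}$ are associated points of $Z_e$. They are embedded points, because $S_e$ and $S_{e+2}$ have pure codimensions $e$ and $e+2$.
\end{proof}

For the integral closure we can list all the associated points.

\begin{prop}\label{ass-prop}
The associated points of $\cO_S/\ov{\fp_e}$ are exactly the generic points of the loci $S_d$ with $e\le d\le 2e$.
\end{prop}

\begin{proof}
By \eqref{closure-eq}, every associated point is a generic point of some $S_d$ with $d\ge e$, and the generic points of $S_e$ do occur. Let $d=e+2m$ with $m\ge1$, so that $d\le 2e$ is equivalent to $d\ge4m$. Near a point of $S_d\setminus S_{d+2}$ we pass to the model. Then $\ov{\fp_e}$ is the pull-back of
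\[
\fa\cap(x_1,\ldots,x_d)^{2m+1},\quad\text{where}\quad \fa=\bigcap_{j=1}^m\cI_{B_{d-2j}}^{(2(m-j)+1)}.
\]
The generic point of the zero section is not associated to $\fa$. So it is associated to this intersection if and only if $\fa\not\subset(x_1,\ldots,x_d)^{2m+1}$. As $\fa$ is homogeneous, this means that $\fa$ contains a nonzero homogeneous function of degree at most $2m$, or equivalently, one of degree exactly $2m$.

If $d\ge 4m$, then $g_{2m}$ from Lemma \ref{minor-lem} is such a function, since $2m-j\ge 2(m-j)+1$ for $j\ge1$.

Conversely, suppose that such a function exists, and let $f$ be a nonzero restriction of it to a fiber $\CC^d$ of $B\to J$. The form $f$ has degree $2m$, and it has order at least $2m-1$ at every point of the cone over $C\subset\PP^{d-1}$. If $v_1,\ldots,v_{2m-1}$ lie on this cone, then $f(\sum\lambda_iv_i)$ has degree at most $1$ in each $\lambda_i$. Being homogeneous of degree $2m$, it is zero. So $f$ vanishes on the variety of secant $(2m-2)$-planes of $C$, which has dimension $\min(4m-3,d-1)$. This forces $d\ge4m-1$.

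It remains to exclude $d=4m-1$. In this case the cone over the secant variety is the fiber of $B_1$, an irreducible hypersurface. It is the zero set of $\det\Phi(x)$. This determinant is a form of degree $2d$, and by Corollary \ref{order-cor}, applied to the complete family over $\CC^d\setminus 0$, it has order $2$ at a general point of the hypersurface. Hence the hypersurface has degree $d>2m$, and $f$ cannot vanish on it.
\end{proof}

The next result shows that the bar in \eqref{closure-eq} is necessary.

\begin{prop}\label{notclosed-prop}
If $e\ge3$, then $\fp_e\neq\ov{\fp_e}$ at every point of $S_{e+2}$.
\end{prop}

\begin{proof}
The locus where the two ideals differ is closed, so it suffices to consider a point $s$ with $\delta(s)=d=e+2$. Pass to the model and let $\fm$ be the maximal ideal at $s$. Both ideals lie in $\fm^3$. We compare their images in $\fm^3/\fm^4$.

Near $s$, the map $\pi$ is the orthogonal sum of an invertible skew matrix and a skew matrix $\pi_0$ of size $d+1$ with entries in $\fm$. The ideal $\fp_e$ is generated by the coefficients of $\pi_0\wedge\pi_0$. In local coordinates write $\pi_0=\lambda+\mu+\ldots$, with $\lambda$ linear and $\mu$ quadratic. The entries of $\pi_0$ generate $\Fitt_d\cN(\cV)$, which is $(x_1,\ldots,x_d)$ by Proposition \ref{matrix-prop}. So the image of $\lambda:T_sS\to\bigwedge^2\CC^{d+1}$ has dimension $d\ge5$. It consists of decomposable bivectors, since $\fp_e\subset\fm^3$ implies $\lambda\wedge\lambda=0$. A linear space of decomposable bivectors of dimension greater than $3$ is contained in $v\wedge\CC^{d+1}$ for some vector $v$. Hence the cubic term $2\lambda\wedge\mu$ of $\pi_0\wedge\pi_0$ takes values in $v\wedge\bigwedge^3\CC^{d+1}$. It follows that the image of $\fp_e$ in $\fm^3/\fm^4$ has dimension at most $\binom d3$.

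On the other hand, by \eqref{closure-eq}, the ideal $\ov{\fp_e}$ contains all cubic forms in $x$ vanishing on $B_{d-2}$. These are the sections of the kernel of $\mathrm{Sym}^3p_*\cA\to p_*\cA^3$, a subbundle over the curve $J$. Its rank is at least
\[
\binom{d+2}3-3d=\binom d3+d(d-3)>\binom d3.\qedhere
\]
\end{proof}

\begin{remark}
We have not determined whether the scheme $Z_e$ itself has further embedded components inside $S_{e+4}$. The value $e=2$ was excluded because $Z_2$ also contains the points where $\cV_s\simeq M\oplus M$.
\end{remark}

\section{Example one: Feigin-Odesskii brackets and secant varieties}\label{FO-sec}

We now apply the results of Section \ref{main-sec} to the conjecture of Gualtieri and Pym.

Let $L$ be a line bundle of degree $n\ge3$ on $C$, and let $S=\PP^{n-1}$ be the space of lines in $H^1(L^{-1})$. It contains $C$ as an elliptic normal curve. Let $\Sigma_k\subset S$ be the union of the projectivized spans of the effective divisors of degree $k+1$, so that $\Sigma_0=C$, and set $\Sigma_{-1}=\emptyset$. By Lemma \ref{ext-lem}, the universal extension $\cV$ of $L$ by $\cO_C$ is a complete family over $S$, and
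\[
S_{n-2k-2}=\Sigma_k\quad\text{for } -1\le k<(n-2)/2.
\]

The space $S$ carries the Poisson structure $\pi$ constructed in \cite{FO98} and \cite{Pol98}. We use two results of Hua and Polishchuk about it (see \cite[Sec.\ 5.2]{HP18}). The first is that $\pi$ is isomorphic to the Poisson structure on $\PP^{n-1}$ defined by $q_{n,1}$. The second is an explicit formula. Identify the cotangent and tangent spaces at $[x]$ with $x^\perp\subset H^0(L)$ and $H^1(L^{-1})/\CC x$, and represent $x$ by a \v{C}ech cocycle $\psi$. Then
\begin{equation}\label{HP-eq}
\pi_x(\phi)=-(2f_-+\psi\phi)\psi,\quad\text{where }\psi\phi=f_+-f_-,\ \ f_\pm\in\cO(U_\pm).
\end{equation}
Rescaling $\pi$ has no effect on what follows.

\begin{lemma}\label{FO-lem}
The map $\pi:\Omega^1_S\to T_S$ is a skew presentation for $\cV$.
\end{lemma}

\begin{proof}
Take $M_1=L$ and $M_2=\cO_C$ in the model, and restrict to the fiber over $0\in J$. We have $\ker a(x)=x^\perp$ and $\coker b(x)=H^1(L^{-1})/\CC x$. Comparing \eqref{HP-eq} with \eqref{Qbar-eq}, we see that $\pi_x=-\ov Q(x)$ for all $x\neq 0$. By \eqref{diag-eq}, the cokernel of $\ov Q$ is locally isomorphic to $\cN(\cV)$.
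\end{proof}

\begin{theorem}\label{FO-thm}
Let $D_{2k}\subset\PP^{n-1}$ be the degeneracy scheme of $q_{n,1}$, where $0\le 2k\le n-3$ and $2k\neq n-4$.
\begin{enumerate}
\item[(1)] The scheme $D_{2k}$ is supported on $\Sigma_k$ and is smooth outside $\Sigma_{k-1}$. It is reduced if and only if $k=0$ or $2k=n-3$.
\item[(2)] If $2\le 2k\le n-5$, then $\Sigma_{k-1}$ is an embedded component of $D_{2k}$, and the ideal $\cI_{D_{2k}}$ is not integrally closed.
\item[(3)] For all $c\ge1$,
\[
\ov{\cI_{D_{2k}}^{\,c}}=\bigcap_{i=0}^k\cI_{\Sigma_i}^{(c(2k-2i+1))}.
\]
For $c=1$, the associated points of this ideal are the generic points of those $\Sigma_i$, $0\le i\le k$, for which $2i\ge 4k+2-n$.
\end{enumerate}
In particular, for odd $n$ all degeneracy schemes of $q_{n,1}$ are reduced if and only if $n=3$ or $n=5$.
\end{theorem}

\begin{proof}
Put $e=n-2k-2$. Then $e\ge1$, $e\neq2$ and $D_{2k}=Z_e$. We have $S_{e+2m}=\Sigma_{k-m}$ for $0\le m\le k$, and $S_{e+2m}$ is empty for $m>k$. By Lemma \ref{FO-lem}, the results of Section \ref{main-sec} apply. Parts (1) and (2) are Theorem \ref{reduced-thm} and Proposition \ref{notclosed-prop}. Part (3) is Theorem \ref{closure-thm} together with Proposition \ref{ass-prop}, since $n-2i-2\le 2e$ is equivalent to $2i\ge4k+2-n$.
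\end{proof}

\begin{remark}
The first counterexample is the scheme $D_2\subset\PP^6$ for $n=7$. It is supported on the chordal threefold $\Sigma_1$. The tensor $\pi\wedge\pi$ vanishes to order $3$ along $C$. On the other hand, a factorization of $L$ into line bundles of degrees $3$ and $4$ gives a $3\times4$ matrix of linear forms whose maximal minors vanish on $\Sigma_1$ and are not all zero. A nonzero cubic cannot have order $3$ along all of $C$, because its triple points form a proper linear subspace. So the nonzero minors are not sections of $\cI_{D_2}(3)$.
\end{remark}

\section{Example two: rank two bundles on the projective plane}\label{P2-sec}

In this section we show that the same embedded components occur for moduli spaces of bundles on a Poisson surface.

Let $C\subset\PP^2$ be a smooth cubic, defined by a section $\theta$ of $\omega_{\PP^2}^{-1}$. Fix $c_1\in\{0,-1\}$ and $c_2\ge 3$. Let $S$ be the moduli space of slope stable rank $2$ vector bundles on $\PP^2$ with these Chern classes. It is smooth, with tangent space $H^1(\ad V)$ and cotangent space $H^1(\ad V\ot\omega_{\PP^2})$ at a bundle $V$. By the results of Tyurin \cite{Ty88} and Bottacin \cite{Bot95}, multiplication by $\theta$ defines a Poisson structure $\pi$ on $S$. A universal bundle exists \'etale locally on $S$, which is enough for our purposes. Let $\cV$ be its restriction to $C$.

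\begin{theorem}\label{P2-thm}
The family $\cV$ is complete and $\pi$ is a skew presentation for it, so all results of Section \ref{main-sec} apply to $\pi$. For every $e\equiv c_1\pmod 2$ with
\[
3\le e\le 2c_2+c_1-6,
\]
the degeneracy scheme where $\pi$ has corank at least $e+1$ is generically reduced and has an embedded component. In particular, $\pi$ has a non-reduced degeneracy scheme whenever $c_2\ge5$.
\end{theorem}

\begin{proof}
For a stable bundle $V$ we have $H^2(\ad V\ot\omega_{\PP^2})=H^0(\ad V)^*=0$. So we get an exact sequence
\[
H^1(\ad V\ot\omega_{\PP^2})\xrightarrow{\ \theta\ } H^1(\ad V)\to H^1(\ad V|_C)\to0,
\]
and likewise for the higher direct images over $S$. The second arrow is the Kodaira-Spencer map of $\cV$. This proves the first assertion. By Theorem \ref{reduced-thm}, it remains to find $V\in S$ with $\delta(V|_C)\ge 2c_2+c_1-4$.

Put $a=c_1+1\in\{0,1\}$, and let $N$ be a line bundle on $C$ of degree $\nu=c_2+2-a\ge4$. Choose sections of $N$ and $N(a)$ without common zeros. They define an exact sequence on $\PP^2$,
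\[
0\to K\to\cO\oplus\cO(-a)\to N\to0,
\]
in which $K$ is a vector bundle with $c_1(K)=-a-3$ and $c_2(K)=3a+\nu$. The bundle $V=K(1+a)$ has Chern classes $a-1=c_1$ and $\nu+a-2=c_2$.

A section of $V$ is a section of $\cO(1+a)\oplus\cO(1)$ whose restriction to $C$ lies in the kernel of the map to $N(1+a)$. This kernel is $N^{-1}(1)$, of degree $3-\nu<0$. So the section vanishes on $C$, and it is zero because $1+a<3$. Thus $H^0(V)=0$, which for $c_1\in\{0,-1\}$ means that $V$ is slope stable.

Finally, restricting the defining sequence to $C$ gives
\[
0\to N(-3)\to K|_C\to N^{-1}(-a)\to0.
\]
Hence $\delta(V|_C)\ge(\nu-9)+(\nu+3a)=2c_2+c_1-4$, as required.
\end{proof}

\end{document}
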